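\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\numberwithin{equation}{section}

\begin{document}
\title[Hermite eigenfunctions on convex sets]{Sharp $L^p$ estimates for the Hermite eigenfunctions on convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest $L^p$ norm that a normalized eigenfunction of $H=-\Delta+|x|^2$ with large eigenvalue $\la^2$ can have on a convex subset of $\R^n$ meeting the ball $\{|x|\le\la\}$. The upper and lower bounds agree up to constants depending only on $n$ and $p$, for all $n\ge2$ and $2\le p\le\infty$. This extends the estimates of Wang--Zhang \cite{WZ} from balls to convex sets of any size, shape and orientation, and answers their questions on anisotropic boxes and on totally geodesic submanifolds. No logarithm occurs at any exponent. The proof combines separation of variables in Cartesian and polar coordinates with Mehler's formula. The bounds are attained by point concentration or by a beam along a classical trajectory.
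\end{abstract}
\maketitle

\section{Introduction}
The $L^p$ norms of an eigenfunction on various sets describe how it can concentrate. For the Laplacian on a compact manifold, the bounds on the whole manifold are due to Sogge \cite{Sogge}, and those on submanifolds to Burq--G\'erard--Tzvetkov \cite{BGT} and Hu \cite{Hu}. The mass in thin tubes enters the Kakeya--Nikodym estimates of Blair--Sogge \cite{BS}. In this paper we treat balls, tubes, plates and affine subspaces together for the Hermite operator $H=-\Delta+|x|^2$ in $\R^n$, $n\ge2$.

Let $h_k$ be the $L^2(\R)$-normalized Hermite functions. In any orthonormal coordinates, the products $h_\alpha(x)=\prod_jh_{\alpha_j}(x_j)$ with $|\alpha|=N$ form an orthonormal basis of the eigenspace with eigenvalue $\la^2=2N+n$. We write $P_\la$ for the projection onto this space and $e_\la$ for an element of norm one. Our object of study is
\[\cN_p(G)=\sup_{e_\la}\|e_\la\|_{L^p(G)}=\|P_\la\|_{L^2(\R^n)\to L^p(G)}.\]

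\subsection{Global and local estimates}
Near a point $x$, the eigenfunctions vary at the frequency
\[\om(x)=\max\{\la^{\frac23},\la^2-|x|^2\}^{\frac12}.\]
Koch--Tataru \cite[Theorem 3]{KT} proved sharp $L^p$ bounds on the dyadic annuli where $\om(x)$ is essentially constant. We shall use their cases $p=\infty$ and $p=2$:
\begin{equation}\label{KT}
|e_\la(x)|\ls\om(x)^{\frac{n-2}2},\qquad \int_{\{\om(x)\le\om\}}|e_\la|^2\ls\frac\om\la\quad(\om\ge\la^{\frac13}).
\end{equation}
Summing over the annuli, they obtained
\begin{equation}\label{global}
\cN_p(\R^n)\approx\la^{\frac1p-\frac12}+\la^{\frac{n-2}6-\frac n{3p}}+\la^{\frac{n-2}2-\frac np}
\end{equation}
apart from a logarithmic loss at $p=\frac{2n+6}{n+1}$. Jeong--Lee--Ryu \cite{JLR} removed the loss for $n\ge3$. The case $n=2$ was settled in 2026 by Xie--Zhang \cite{XZ} and, independently, by Jeong--Lee--Ryu (see the account in \cite{XZ}).

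Bounds on fixed compact sets go back to Thangavelu \cite{Th98}. For a ball $B$ of radius $r\le\la$ and center $\nu$, $|\nu|\le\la$, the main theorem of Wang--Zhang \cite{WZ} gives, with $\om=\om(\nu)$,
\begin{equation}\label{WZ}
\cN_2(B)^2\ls\begin{cases}\om^{n-2}r^n,& r\le\om^{-1},\\ r/\om,&\om^{-1}\le r\le\om^2/\la,\\ (r/\la)^{\frac12},&\om^2/\la\le r\le\la.\end{cases}
\end{equation}
They deduced the sharp $L^p$ bounds on balls. In \cite[Section 6 (i), (ii)]{WZ} they asked for the sharp bounds on totally geodesic submanifolds, and on sets dilated by different factors in different directions. For restriction to a fixed submanifold in the semiclassical setting, see Tacy \cite{Tacy}, and see Oh--Ryu \cite{OR} for curves in the plane.

\subsection{Classical trajectories and beams}
By a \emph{box} we mean a set which, in some orthonormal coordinates, has the form
\[R=\{x:|x_j-\nu_j|\le r_j,\ 1\le j\le n\},\qquad r_1\ge\dots\ge r_n>0,\quad|\nu|\le2\la.\]
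The correspondence principle suggests that we ask how long a particle of speed $\om\in[\la^{1/3},\la]$ can stay in $R$. It travels the length of $R$ in time $r_1/\om$, and its speed can change substantially in time $\om/\la$. In time $s$ the force also deflects it by about $|\nu_j|s^2$ in the $j$th direction. This matters once the deflection exceeds both $r_j$ and the quantum spreading $s^{1/2}$. So we define
\begin{gather*}
\tau=\min_j\big\{(r_j/|\nu_j|)^{\frac12}+2|\nu_j|^{-\frac23}\big\}\in[\la^{-\frac23},\infty],\\
T=T(R,\om)=\min\big\{\tau,\ \om/\la,\ \max\{r_1/\om,\om^{-2}\}\big\}\in[\om^{-2},1].
\end{gather*}
A beam of width $\delta$ stays coherent for time $\delta^2$. Its length is $\om\delta^2$ and its height is $\om^{-1/2}\delta^{-(n-1)/2}$. This leads to
\begin{gather}
M_p(\delta)=\om^{-\frac12}\delta^{-\frac{n-1}2}\Big(\min\{r_1,\om\delta^2\}\prod_{j=2}^n\min\{r_j,\delta\}\Big)^{\frac1p},\notag\\
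\Lambda_p(R,\om)=\max\{M_p(\delta):\om^{-1}\le\delta\le T^{\frac12}\}.\label{Lam}
\end{gather}
The maximizing width is given explicitly in Lemma \ref{max}.

There is one further effect. If $N$ is odd, every eigenfunction vanishes at the origin. We therefore put $\kappa(K)=1$ for even $N$, and $\kappa(K)=\min\{1,\la\sup_{x\in K}|x|\}$ for odd $N$.

\subsection{Main theorems}
Throughout, $\la\ge\la_0(n)$, and $K\subset\R^n$ is a closed convex set with nonempty interior that meets $\{|x|\le\la\}$. It may be unbounded and may depend on $\la$. Let
\[K_0=K\cap\{|x|\le\la+\la^{-\frac13}\}.\]
By John's theorem \cite{John}, every convex body lies between a box $R$ and its concentric dilate $n^{3/2}R$. We call $R$ a \emph{John box} of the body. Our first theorem gives the maximal local probability.

\begin{theorem}\label{thm1}
Let $R$ be a John box of $K_0$, with center $\nu$. Let $\om=\om(\nu)$ and $T=T(R,\om)$. Then
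\[\cN_2(K)^2\approx\kappa(K)^2\min\Big\{T,\ \ r_nT^{\frac12},\ \ r_{n-1}r_n\prod_{j\le n-2}\min\{1,\om r_j\}\Big\}.\]
\end{theorem}

For elongated sets the orientation matters. Take a tube of radius $1$ and length $\la/10$ centered at a point with $|\nu|=\la/2$. Covering it by balls and using \eqref{WZ} gives only $\cN_2\ls1$. By Theorem \ref{thm1} this is the true size if the tube is parallel to $\nu$, while $\cN_2\approx\la^{-1/4}$ if it is perpendicular to $\nu$.

Our second theorem covers all $p\ge2$.

\begin{theorem}\label{thm2}
Let $2\le p\le\infty$. Then
\begin{equation}\label{main}
\cN_p(K)\approx\kappa(K)\sup_{R\subset K_0}\Lambda_p(R,\om(\nu)),
\end{equation}
where $R$ runs over the boxes in $K_0$ and $\nu$ is the center of $R$. Moreover, for every box $R$ with $|\nu|\le\la$,
\begin{equation}\label{mainbox}
\cN_p(R)\approx\kappa(R)\sup_{x\in R}\Lambda_p(R,\om(x)).
\end{equation}
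The constants depend only on $n$ and $p$.
\end{theorem}

For cubes, \eqref{mainbox} gives the estimates of \cite{WZ}. For arbitrary $r_1,\dots,r_n$ it answers question (ii) there for boxes, and \eqref{main} does so for every other convex shape. Letting the sides tend to $0$ or $\infty$, we obtain the answer to question (i).

\begin{theorem}\label{thm3}
Let $\Sigma$ be an affine subspace of dimension $1\le k\le n$ at distance $d\le\la$ from the origin, with its $k$-dimensional measure. Let $\om_\Sigma=\max\{\la^{2/3},\la^2-d^2\}^{1/2}$. Then for $2\le p\le\infty$,
\[\cN_p(\Sigma)\approx\la^{\frac1p-\frac12}(1+d)^{\frac{n+1}6-\frac{k+3}{3p}}+\la^{\frac{n-2}6-\frac k{3p}}+\om_\Sigma^{\frac{n-2}2-\frac kp}.\]
\end{theorem}

When $d=0$ and $p$ is one of the kink points $\frac{2k+6}{n+1}$, $\frac{2k}{n-2}$, all the dyadic annuli have the same sharp bound. Nevertheless there is no logarithm. The case $k=n$ is \eqref{global} with the endpoint of \cite{JLR,XZ}, which our argument reproves.

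\subsection{Paper structure and proof sketch}
Section 2 contains preliminary lemmas. Section 3 treats a ball on which $\om(x)$ is essentially constant. Section 4 proves the upper bounds, and Section 5 proves the lower bounds and Theorem \ref{thm3}. Section 6 lists some remaining questions.

\noindent\textbf{Proof sketch of Theorem \ref{thm1}.} We expand $e_\la$ in the basis $h_\alpha$ adapted to the axes of the box. Orthogonality reduces the estimate to pointwise bounds in one and two dimensions.

\noindent\textbf{Proof sketch of Theorem \ref{thm2}.} On each of the balls just mentioned, we interpolate the $L^2$ bound with bounds at $p=\frac{2n}{n-1}$, $\frac{2n+2}{n-1}$ and $\infty$. The main difficulty is to sum over the annuli without loss, since the shape of $K$ changes from one annulus to the next. We split $e_\la$ by angular momentum and apply the Liouville--Green approximation and $TT^*$ to the low modes. This is the scheme used by Xie--Zhang \cite{XZ} for $K=\R^2$ and $p=\frac{10}3$, and the gain between distant annuli was discovered in \cite{JLR}. We carry it out in all dimensions, for all $2<p<\infty$ and for general sets. The key point is that the interaction of two annuli is controlled by the sharp local $L^2$ bounds and by a kernel bound independent of the set.

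\subsection{Notations}
We write $X\ls Y$ if $X\le CY$ with $C$ depending only on $n$, $p$ and the number of derivatives taken, and $X\approx Y$ if $X\ls Y\ls X$. Balls $B(x,r)$ are closed. We fix
\[c_0=\tfrac1{100n},\qquad p_1=\tfrac{2n}{n-1},\qquad p_2=\tfrac{2n+2}{n-1},\]
and for $j\ge0$ we set
\[\om_j=2^j\la^{\frac13},\qquad t_j=\om_j/\la,\qquad D_j=\{\om_j\le\om(x)<2\om_j\}.\]
Thus $D_0$ contains $\{|x|\ge\la\}$. Note that $\om(x)^2$ is $2\la$-Lipschitz.

\section{Preliminary lemmas}
\subsection{The quantity $\Lambda_p$}
\begin{lemma}\label{max}
The maximum in \eqref{Lam} is attained at the point of $[\om^{-1},T^{1/2}]$ nearest to $r_{n-1}$ if $2\le p\le p_1$, at the point nearest to $r_n$ if $p_1\le p\le p_2$, and at $\om^{-1}$ if $p\ge p_2$. Moreover,
\begin{equation}\label{Lam2}
\Lambda_2(R,\om)^2=\min\Big\{T,\ r_nT^{\frac12},\ r_{n-1}r_n\prod_{j\le n-2}\min\{1,\om r_j\}\Big\}.
\end{equation}
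\end{lemma}
\begin{proof}
If the interval is not a point, then $\delta\le\om\delta^2\le r_1$ on it. So $M_p$ is piecewise a power of $\delta$ with exponent $\frac{k+1}p-\frac{n-1}2$, where $k=\#\{j:r_j>\delta\}$. This exponent is nonpositive for $k\le n-2$. It has the sign of $p_1-p$ for $k=n-1$, and the sign of $p_2-p$ for $k=n$. This proves the first assertion.

If $r_{n-1}\ge\om^{-1}$, we get $\Lambda_2^2=\delta\min\{r_n,\delta\}$ with $\delta=\min\{r_{n-1},T^{1/2}\}$, which is \eqref{Lam2}. Otherwise $\Lambda_2^2=M_2(\om^{-1})^2$ is the third term in \eqref{Lam2}, and this term is the smallest.
\end{proof}

Clearly $\Lambda_p$ changes by a bounded factor when $\om$ and the $r_j$ do. We need three more properties. First,
\begin{equation}\label{point}
\Lambda_p(R,\om)\ge M_p(\om^{-1})=\om^{\frac{n-2}2}\prod_j\min\{r_j,\om^{-1}\}^{\frac1p}.
\end{equation}
Second, the factor $\om^{-1/2}\delta^{-(n-1)/2}$ in $M_p$ is at least $a(\om):=\om^{-\frac12}(\om/\la)^{-\frac{n-1}4}$. Hence
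\begin{equation}\label{2p}
\Lambda_2(R,\om)\le a(\om)^{1-\frac p2}\Lambda_p(R,\om)^{\frac p2},\qquad2\le p<\infty.
\end{equation}
Third, let $\tilde R$ be the concentric box with half-sides $r_j+\om^{-1}$. Since $(\om|\nu_j|)^{-1/2}\ls|\nu_j|^{-2/3}$, we have $T(\tilde R,\om)\approx T(R,\om)$, and so
\begin{equation}\label{thick}
\Lambda_p(R,\om)\approx\Lambda_p(\tilde R,\om)\prod_j\min\{1,\om r_j\}^{\frac1p}.
\end{equation}

\subsection{Hermite functions}
We use the following classical facts, in which $E=2k+1$. See \cite[Section 8.22]{Szego}, \cite[Section 1.5]{Th93} and \cite[Lemma 5.1]{KT}. For all $k$ and $y$,
\begin{equation}\label{H1}
h_k(y)^2\ls\big(|E-y^2|+E^{\frac13}\big)^{-\frac12}\ls\big(|E-y^2|+(1+|y|)^{\frac23}\big)^{-\frac12}.
\end{equation}
For $E-y^2\ge E^{1/3}$, with $\Theta=\int_0^y\sqrt{E-s^2}\,ds$,
\begin{equation}\label{H2}
h_k(y)=\sqrt{2/\pi}\,(E-y^2)^{-\frac14}\Big(\cos\big(\Theta-\tfrac{k\pi}2\big)+O\big(E^{\frac12}(E-y^2)^{-\frac32}\big)\Big).
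\end{equation}
For $y>0$ and $|E-y^2|\le CE^{1/3}$, uniformly as $k\to\infty$, with an absolute constant $c>0$,
\begin{equation}\label{H3}
h_k(y)=cE^{-\frac1{12}}\Big(\mathrm{Ai}\big((4E)^{-\frac13}(y^2-E)\big)+o(1)\Big).
\end{equation}

\subsection{Estimates at the wavelength scale}
Suppose that $Hu=\la^2u$ and $\om(\cdot)\ls\om$ on $B(x,c_0/\om)$. Then $\Delta|u|^2\ge-2\om(\cdot)^2|u|^2$, so $e^{C\om s}|u(y)|^2$ is subharmonic in $(y,s)$ for large $C$. The mean value inequality gives
\begin{equation}\label{mean}
|u(x)|\ls\cA u(x):=\Big(\om^n\int_{B(x,c_0/\om)}|u|^2\Big)^{\frac12}.
\end{equation}
Also, \eqref{KT} and the interior gradient estimate for $\Delta$ on $B(x,\om(x)^{-1})$ give
\begin{equation}\label{grad}
|\nabla e_\la(x)|\ls\om(x)^{\frac n2},\qquad|x|\le\la+2\la^{-\frac13}.
\end{equation}

\begin{lemma}\label{bdry}
If $K$ meets $D_0$, then so does $K_0$, and for $2\le p\le\infty$,
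\[\|e_\la\|_{L^p(K\cap D_0)}\ls\om_0^{\frac{n-2}2}\sup_{x\in K_0\cap D_0}|K_0\cap B(x,\om_0^{-1})|^{\frac1p}.\]
\end{lemma}
\begin{proof}
Let $\sigma=\om_0(|x|-\la)_+$ and $\phi=e^\sigma-1$. Integration by parts gives Agmon's inequality $\int(|x|^2-\la^2)\phi^2|e_\la|^2\le\int|\nabla\phi|^2|e_\la|^2$. Hence
\[\int2\sigma\phi^2|e_\la|^2\le\int_{\sigma>0}e^{2\sigma}|e_\la|^2.\]
Since $\sigma\phi^2\ge e^{2\sigma}$ for $\sigma\ge2$, \eqref{KT} yields $\int_{\om(x)\ls\om_0}e^{2\sigma}|e_\la|^2\ls\om_0^{-2}$. Cover $K\cap D_0$ by balls of radius $\om_0^{-1}$ centered in this set, whose doubles have bounded overlap. By \eqref{mean} and $\ell^2\subset\ell^p$,
\[\|e_\la\|_{L^p(K\cap D_0)}\ls\om_0^{\frac{n-2}2}\sup_{x\in K\cap D_0}e^{-\sigma(x)}|K\cap B(x,\om_0^{-1})|^{\frac1p}.\]
If $|x|\le\la$, then $K\cap B(x,\om_0^{-1})\subset K_0$. Otherwise there is $x_1\in K$ with $|x_1|=\la$ such that the segment $[x_1,x]$ lies in $\{|y|\ge\la\}$. The homothety with center $x_1$ and ratio $(1+\sigma(x))^{-1}$ sends $x$ to a point $x_2\in K_0\cap D_0$, and sends $K\cap B(x,\om_0^{-1})$ into $K_0\cap B(x_2,\om_0^{-1})$. The loss $(1+\sigma(x))^n$ in volume is absorbed by $e^{-\sigma(x)}$.
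\end{proof}

\subsection{A dispersive estimate on the sphere}
Let $Z_\ell(\theta\cdot\theta')$ be the kernel of the projection onto spherical harmonics of degree $\ell$ on $S^{n-1}$. We always write $m=\ell+\frac{n-2}2$. The next lemma is a variant of the short-time dispersive estimate of \cite{BGT04}.

\begin{lemma}\label{disp}
Let $L_0\ge1$ and $0<\vartheta\le1$. Let $b\in C^\infty([0,\infty))$ be supported in $[0,L_0]$, and let $\Phi\in C^\infty([0,L_0])$ be real. Suppose that for all $k\ge0$,
\[|b^{(k)}|\ls L_0^{-k},\quad\Phi'(0)=0,\quad|\Phi'|\le1,\quad\Phi''\approx\vartheta,\quad|\Phi^{(k+2)}|\ls\vartheta L_0^{-k}.\]
Then $\big|\sum_\ell b(m)e^{i\Phi(m)}Z_\ell(\cos\varphi)\big|\ls\vartheta^{-\frac{n-1}2}$ for $0\le\varphi\le\pi$.
\end{lemma}
\begin{proof}
For $\ell\ge1$ we can write $Z_\ell(\cos\varphi)=\sum_\pm e^{\pm im\varphi}z_\pm(m,\varphi)$, where
\[|\partial_m^kz_\pm|\ls m^{n-2-k}(1+m\sin\varphi)^{-\frac{n-2}2}\quad\text{for real }m\ge1.\]
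This is clear for $n=2$. For $n\ge3$ and $\varphi\le\pi/2$, the Mehler--Dirichlet formula \cite[(18.10.1)]{DLMF} reads
\[Z_\ell(\cos\varphi)=Z_\ell(1)\int_{-1}^1e^{im\varphi s}(1-s^2)^{\frac{n-4}2}g(s,\varphi)\,ds\]
with $g$ smooth, and $Z_\ell(1)$ is a polynomial of degree $n-2$ in $m$. The endpoints $s=\pm1$ give the two terms. For $\varphi>\pi/2$ use $Z_\ell(-x)=(-1)^\ell Z_\ell(x)$.

The terms with $m\ls\vartheta^{-1/2}$ satisfy the bound trivially. Split the rest smoothly into dyadic blocks $m\approx L$ and apply Poisson summation. The phases are $\Phi(m)\pm m\varphi-2\pi lm$, $l\in\mathbb Z$, and $\Phi'\approx\vartheta L\ls1$. Unless $l=0$, $\varphi\le2$ and $\varphi\approx\vartheta L$, the derivative of the phase has size $\gs(1+|l|)\vartheta L$. Integration by parts then bounds the integral by $CL^{n-1}((1+|l|)\vartheta L^2)^{-n}$, and these bounds sum to $O(\vartheta^{-(n-1)/2})$. There remain $O(1)$ integrals. By van der Corput's lemma \cite[Chapter VIII]{Stein}, each is
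\[\ls\vartheta^{-\frac12}L^{n-2}(\vartheta L^2)^{-\frac{n-2}2}=\vartheta^{-\frac{n-1}2}.\qedhere\]
\end{proof}

\section{The spectral projection operator on a ball}
In this section we fix $z$ with $\om=\om(z)\ge2\la^{1/3}$, and put
\[t=\om/\la\in[\om^{-2},1],\qquad Q=Q_z=B(z,c_0\om t).\]
On $4Q$, both $\big||x|^2-|z|^2\big|$ and each $|x_j^2-z_j^2|$ are at most $\om^2/(4n)$. By a \emph{cluster} we mean a sum of eigenfunctions whose eigenvalues lie in a subinterval of $[\la^2-\om^2/4,\la^2+\om^2/4]$ of length at most $t^{-1}$.

\subsection{$L^2$ bounds by separation of variables}
\begin{lemma}\label{L2}
Let $Hu=Eu$ and $\|u\|_2=1$, and let $R$ be a box.
\begin{enumerate}[(a)]
\item For any $E$, $\|u\|_{L^2(R)}^2\ls\min\{\tau,\ r_n\tau^{1/2},\ r_{n-1}r_n\}$.
\item If $|E-\la^2|\le\om^2/4$ and $r_n\ge\om^{-1}$, then $\|u\|_{L^2(R\cap2Q)}\ls\Lambda_2(R,\om)$.
\end{enumerate}
\end{lemma}
\begin{proof}
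Write $u=\sum c_\alpha h_\alpha$ in the coordinates of $R$. We begin with a general observation. Fix $j$ and an interval $I$, and suppose that $\|h_{\alpha_j}\|^2_{L^2(I)}\le S$ whenever $c_\alpha\ne0$. We claim that
\begin{equation}\label{slab}
\int_{x_j\in I}|u|^2dx\le S,\qquad\text{and}\qquad\sup_y\int_{x_j\in I}|u(x',y)|^2dx'\ls S^{\frac12}\quad\text{if }j<n,
\end{equation}
where $x'=(x_1,\dots,x_{n-1})$. Since $|\alpha|$ is fixed, the terms of $u$ are orthogonal in the variables other than $x_j$. This gives the first bound, in any dimension.

For the second bound we may assume $S\le1$. Write $u(x',y)=\sum_lh_l(y)u_l(x')$, where the $u_l$ are orthogonal eigenfunctions in $\R^{n-1}$. By \eqref{H1} and orthogonality, the terms with $|2l+1-y^2|>S^{-1}$ contribute $O(S^{1/2})$. Over the remaining $l$, \eqref{H1} gives $\sum h_l(y)^2\ls S^{-1/2}$. By Cauchy--Schwarz and the first bound, these terms contribute
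\[\ls S^{-\frac12}\sum_l\int_{x_j\in I}|u_l|^2dx'\le S^{\frac12}.\]

(a) Let $j$ attain the minimum in $\tau$, and let $I=[\nu_j-r_j,\nu_j+r_j]$. For every $k$ we have $\|h_k\|_{L^2(I)}^2\ls(r_j/|\nu_j|)^{1/2}\le\tau$. This is trivial if $r_j\ge|\nu_j|/2$, and otherwise follows from $h_k(y)^2\ls|y|^{-1/2}\big|\sqrt{2k+1}-|y|\big|^{-1/2}$. So \eqref{slab} gives the bound $\tau$, and also the bound $r_n\tau^{1/2}$ if $j<n$. If $j=n$, we apply the first part of \eqref{slab} with
\[\|h_k\|^2_{L^2(I)}\ls\int_I|y|^{-\frac13}dy\ls r_n|\nu_n|^{-\frac13}\le r_n\tau^{\frac12}.\]
Finally, write $u=\sum_\beta h_\beta(x'')g_\beta(x_{n-1},x_n)$ with $x''\in\R^{n-2}$. Each $g_\beta$ is an eigenfunction in $\R^2$, so $\|g_\beta\|_\infty\ls\|g_\beta\|_2$ by \eqref{KT}. Thus $\int|u|^2dx''=\sum|g_\beta|^2\ls1$, which gives the bound $r_{n-1}r_n$.

(b) Let $S=\min\{r_1/\om,t\}\ge\om^{-2}$, so that $T=\min\{\tau,S\}$. By (a) and \eqref{Lam2}, it suffices to bound the squared norm by $\min\{S,r_nS^{1/2}\}$. The projection $I_j$ of $R\cap2Q$ to the $j$th axis has length $\ls\om S$. Since
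\[\sum_j(2\alpha_j+1-z_j^2)=E-|z|^2\ge\tfrac34\om^2,\]
we can split $u$ into $n$ orthogonal eigenfunctions, with $2\alpha_j+1-z_j^2\ge3\om^2/(4n)$ for all terms of the $j$th one. For these terms \eqref{H1} gives $h_{\alpha_j}^2\ls\om^{-1}$ on $I_j$. If $j<n$, we apply both parts of \eqref{slab}. If $j=n$, the first part gives the bound $|I_n|/\om\ls\min\{S,r_nS^{1/2}\}$.
\end{proof}

\subsection{The critical exponents}
For a fixed semiclassical operator, the following estimates are due to Koch--Tataru--Zworski \cite{KTZ} and Tacy \cite{Tacy}. We need them uniformly in $z$ and in the hyperplane, so we include a proof by Stein's analytic interpolation.

\begin{lemma}\label{crit}
Let $g$ be a cluster, let $\Sigma$ be an affine subspace of dimension $k\in\{n-1,n\}$, and let $p=\frac{2k+2}{n-1}$. Then $\|g\|_{L^p(\Sigma\cap2Q)}\ls\om^{\frac1p-\frac12}t^{-\frac12}\|g\|_2$.
\end{lemma}
\begin{proof}
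If $k=n-1$, rotate so that $\Sigma=\{x_n=y\}$. If $k=n$, put $y=0$. By Mehler's formula, for $0<s\le1$ the kernel of $e^{-isH}$ is
\[(2\pi i\sin2s)^{-\frac n2}\exp\tfrac i4\big(|x-\tilde x|^2\cot s-|x+\tilde x|^2\tan s\big).\]
Its restriction to $\Sigma\times\Sigma$ is the kernel of $\rho(s)e^{-isH_k}$, where $H_k$ is the Hermite operator in $\R^k$ and $\rho(s)=(2\pi i\sin2s)^{-\frac{n-k}2}e^{-iy^2\tan s}$.

Let $E$ be a point of the spectral interval of $g$. Take a real even $\eta\in C_0^\infty(-c,c)$, with $c$ small, such that $\hat\eta\ge0$ and $\hat\eta\ge1$ on $[-1,1]$. Then $\int\eta(s/t)e^{is(E-H)}ds=t\hat\eta(t(H-E))$. For bounded $f$ supported in $\Sigma\cap2Q$, Cauchy--Schwarz in the Hermite expansion gives
\[\Big|\int_\Sigma g\bar f\Big|^2\le t^{-1}\|g\|_2^2\cdot2\operatorname{Re}\int_0^\infty\eta(s/t)e^{isE}\rho(s)\langle e^{-isH_k}f,f\rangle ds.\]
The restriction to $\Sigma$ is justified by replacing $s$ with $s-i0$, since $\rho$ is integrable. Put $\zeta_0=\frac{n-k}2-1$ and
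\[S_\zeta=(\zeta-\zeta_0)\int_\ep^\infty s^\zeta\eta(s/t)e^{isE}\rho(s)e^{-isH_k}ds.\]
It suffices to prove $\|S_0\|_{L^{p'}\to L^p}\ls\om^{\frac2p-1}$ on $\Sigma\cap2Q$, uniformly in $\ep>0$. Since $\frac2p\zeta_0+(1-\frac2p)\frac{n-1}2=0$, this follows by interpolation from the bounds
\[\|S_{\zeta_0+i\beta}\|_{L^2\to L^2}\ls(1+|\beta|)^2,\qquad\|S_{\frac{n-1}2+i\beta}\|_{L^1\to L^\infty}\ls(1+|\beta|)^2\om^{-1}\]
on $\Sigma\cap2Q$. The factor $\eta(s/t)$ and the powers of $s/\sin2s$ have bounded variation. We may therefore drop them and integrate over an arbitrary compact interval $I\subset(0,ct]$.

By the spectral theorem, the first bound reduces to
\[\Big|\beta\int_Is^{-1+i\beta}e^{i\mu s-iy^2(\tan s-s)}ds\Big|\ls(1+|\beta|)^2,\qquad\mu\in\R.\]
On $s\ge|y|^{-2/3}$ this follows from van der Corput's lemma with the third derivative. On $s\le|y|^{-2/3}$ we remove $y^2(\tan s-s)$ from the phase at a cost $O(|\beta|)$. Then we integrate by parts where $s\ge|\mu|^{-1}$. Where $s\le|\mu|^{-1}$, we remove $\mu s$ at a cost $O(|\beta|)$ and integrate exactly.

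For the second bound, substitute $s=\sigma^2$. For $x,\tilde x\in2Q$ we must estimate $\int e^{i\Psi(\sigma)+2i\beta\log\sigma}d\sigma$, where
\[\Psi(\sigma)=E\sigma^2+\tfrac14|x-\tilde x|^2\cot\sigma^2-\tfrac14|x+\tilde x|^2\tan\sigma^2.\]
We have $(\cot\sigma^2)''\ge0$ and $(\tan\sigma^2)''=2+O(\sigma^4)$. Hence, for small $c$,
\[\Psi''\ge2\big(E-|\tfrac{x+\tilde x}2|^2\big)-O(\la^2c^2t^2)\ge\om^2.\]
For $\sigma\ge2|\beta|^{1/2}/\om$ the full phase has second derivative at least $\om^2/2$. By van der Corput's lemma, the whole integral is $O((1+|\beta|)^{1/2}/\om)$.
\end{proof}

\subsection{Local solutions}
\begin{proposition}\label{local}
Let $2\le p\le\infty$ and let $R$ be a box. If $Hu=\la^2u$ on $4Q$, then
\[\|u\|_{L^p(R\cap Q)}\ls\Lambda_p(R,\om)\,t^{-\frac12}\|u\|_{L^2(4Q)}.\]
\end{proposition}
\begin{proof}
\textbf{Step 1: Clusters.} We show that if $g$ is a cluster and $r_n\ge\om^{-1}$, then
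\begin{equation}\label{clus}
\|g\|_{L^p(R\cap2Q)}\ls\Lambda_p(R,\om)\,t^{-\frac12}\|g\|_2.
\end{equation}
A cluster involves $O(t^{-1})$ eigenvalues. So the cases $p=2$ and $p=\infty$ follow by Cauchy--Schwarz from Lemma \ref{L2}(b) and \eqref{KT}. The case $p=p_2$ is Lemma \ref{crit} with $k=n$.

By Lemma \ref{max}, $\log\Lambda_p$ is affine in $1/p$ on each of $[2,p_1]$, $[p_1,p_2]$ and $[p_2,\infty]$. If $r_n\ge T^{1/2}$, it is affine on all of $[2,p_2]$. If $r_n<T^{1/2}$, then $\Lambda_{p_1}=M_{p_1}(r_n)=\om^{1/p_1-1/2}r_n^{1/p_1}$, and the case $p=p_1$ follows by applying Lemma \ref{crit} to the hyperplanes $x_n=y$ and integrating in $y$. In both cases H\"older's inequality gives \eqref{clus} for all $p$.

\textbf{Step 2: Localization.} Now let $R$ be arbitrary, and normalize $\|u\|_{L^2(4Q)}=t^{1/2}$. Let $w=\chi u$, where $\chi$ is a smooth cutoff adapted to $3Q$ and equal to $1$ on $2Q$. Caccioppoli's inequality gives $\|\nabla u\|_{L^2(3Q)}\ls\om t^{1/2}$, so
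\[\|w\|_2+t\|(H-\la^2)w\|_2\ls t^{\frac12}.\]
Write $w=w_\infty+\sum_lg_l$. Here $w_\infty$ contains the eigenvalues with $|E-\la^2|>\om^2/4$, and $g_l$ is a cluster with $t(E-\la^2)\in[l,l+1)$. Then
\[\sum_l\|g_l\|_2\ls\Big(\sum_l(1+l^2)\|g_l\|_2^2\Big)^{\frac12}\ls t^{\frac12},\qquad\|w_\infty\|_2\ls\om^{-2}t^{-\frac12}\le\om^{-1}.\]
By \eqref{mean}, $|u|\ls\cA w_\infty+\sum_l\cA g_l$ on $Q$. For any function $g$, H\"older's inequality and Fubini's theorem give
\begin{equation}\label{avg}
\|\cA g\|_{L^p(R\cap Q)}\ls\|g\|_{L^p(\tilde R\cap2Q)}\prod_j\min\{1,\om r_j\}^{\frac1p}.
\end{equation}
By \eqref{avg}, \eqref{clus} and \eqref{thick}, the $g_l$ contribute $O(\Lambda_p(R,\om))$ in total. For $w_\infty$ we combine the case $p=2$ of \eqref{avg} with $\|\cA w_\infty\|_\infty\ls\om^{(n-2)/2}$. This gives $\|\cA w_\infty\|_{L^p(R\cap Q)}\ls M_p(\om^{-1})$, and \eqref{point} completes the proof.
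\end{proof}

\section{Proof of the upper bounds}
For $j\ge1$ let $D_j^*=\{\om_j^2/2\le\la^2-|x|^2\le8\om_j^2\}$. It contains $4Q_z$ for all $z\in D_j$. Consider a measurable set $G$ and a number $\Gamma_j>0$ with the following property:
\begin{equation}\label{hyp}
\text{for each $z\in G\cap D_j$, some box $R\supset G\cap Q_z$ has }\Lambda_p(R,\om(z))\le\Gamma_j.
\end{equation}
Cover $G\cap D_j$ by such balls $Q_z$, with the $4Q_z$ boundedly overlapping. Proposition \ref{local} and $\ell^2\subset\ell^p$ give
\begin{equation}\label{shell}
\|u\|_{L^p(G\cap D_j)}\ls\Gamma_jt_j^{-\frac12}\|u\|_{L^2(D_j^*)}\qquad\text{if }Hu=\la^2u\text{ on }D_j^*.
\end{equation}
In particular, $\|e_\la\|_{L^p(G\cap D_j)}\ls\Gamma_j$ by \eqref{KT}. It remains to sum over $j$.

\subsection{Summation for $p=2$}
\begin{proposition}\label{sum2}
Let $R\supset K_0$ be a box and let $\om=\sup_K\om(\cdot)$. Then $\cN_2(K)\ls\Lambda_2(R,\om)$.
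\end{proposition}
\begin{proof}
By \eqref{shell}, Lemma \ref{bdry} and \eqref{point},
\begin{equation}\label{each}
\|e_\la\|_{L^2(K\cap D_j)}\ls\Lambda_2(R,\om_j),\qquad j\ge0,\quad\om_j\le\om.
\end{equation}
If $r_1\le c_0\om^2/\la$, then $\om(x)\approx\om$ on $K_0$. Only $O(1)$ values of $j$ occur, all with $\om_j\approx\om$, and we are done.

Otherwise $T(R,\om)\approx\min\{\tau,\om/\la\}$. Then $\Lambda_2(R,\om_0)\ls\Lambda_2(R,\om)$ by \eqref{Lam2}, which handles $K\cap D_0$. The rest of $K$ lies in $R$. If $\Lambda_2(R,\om)^2$ is comparable to $\tau$, $r_n\tau^{1/2}$ or $r_{n-1}r_n$, we use Lemma \ref{L2}(a). By \eqref{Lam2}, the other possibilities are
\[\om/\la,\qquad r_n(\om/\la)^{\frac12},\qquad\om^{k-2}r_{n-k+1}\cdots r_n\quad(3\le k\le n).\]
Each of these is a multiple of a positive power of $\om$, and it bounds $\Lambda_2(R,\om_j)^2$ when $\om$ is replaced by $\om_j$. So \eqref{each} sums as a geometric series.
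\end{proof}

\subsection{Summation for $p>2$}
\begin{proposition}\label{sump}
Let $2<p<\infty$, and suppose that \eqref{hyp} holds for all $j\ge1$. Then
\[\sum_{j\ge1}\Gamma_j^{-2}\|e_\la\|^2_{L^p(G\cap D_j)}\ls1.\]
\end{proposition}
\begin{proof}
By \eqref{shell} we may discard the $O(1)$ terms with $\om_j>\la/8$. In polar coordinates,
\[e_\la(r\theta)=r^{-\frac{n-1}2}\sum_\ell F_\ell(r)Y_\ell(\theta),\qquad\sum_\ell\|Y_\ell\|^2_{L^2(S^{n-1})}=1.\]
Here $Y_\ell$ is a spherical harmonic of degree $\ell$, and $F_\ell$ is a real solution of
\begin{equation}\label{ode}
F''+q_mF=0,\qquad q_m(r)=\la^2-r^2-(m^2-\tfrac14)r^{-2},
\end{equation}
with norm one in $L^2(0,\infty)$. Let $0\le\psi\le1$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $\psi_j(m)=\psi(m/(\ep\la\om_j))$, where $\ep=\ep(n)$ is small. For each $j$ we split $e_\la$ into three eigenfunctions $u_j^1+u_j^2+u_j^3$, using the multipliers
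\[1_{m>5\la\om_j},\qquad(1-\psi_j(m))1_{m\le5\la\om_j},\qquad\psi_j(m).\]

\noindent\textbf{Part (1): High modes.} Take a cutoff $\phi(r)$ equal to $1$ on $D_j^*$ and supported in $\{0\le\la^2-r^2\le16\om_j^2\}$, with $|\phi'|\ls\la\om_j^{-2}$. For $m>5\la\om_j$ we have $-q_m\ge\om_j^2$ on its support. Multiply \eqref{ode} by $\phi^2F_\ell$, integrate by parts, and apply \eqref{KT} to a single mode. This gives
\[\om_j^2\int\phi^2F_\ell^2\le\int(\phi')^2F_\ell^2\ls\la^2\om_j^{-4}t_j.\]
Since $\la\om_j^{-3}=8^{-j}$, we get $\|u_j^1\|_{L^2(D_j^*)}\ls8^{-j}t_j^{1/2}$. By \eqref{shell}, $\|u_j^1\|_{L^p(G\cap D_j)}\ls8^{-j}\Gamma_j$.

\noindent\textbf{Part (2): Intermediate modes.} Here $m\approx\la\om_j$, so $\sum_j\|u_j^2\|_2^2\ls1$. This suffices, because $\|u_j^2\|_{L^p(G\cap D_j)}\ls\Gamma_j\|u_j^2\|_2$.

\noindent\textbf{Part (3): Low modes.}

\noindent\textbf{Step 1: Approximate the radial solutions.} Let $m\le\ep\la\om_j$, $r\ge\la/2$ and $\la^2-r^2\ge\om_j^2/2$. Then $q_m\approx\la^2-r^2$, $|q_m'|\ls\la$ and $|q_m''|\ls1$. Put
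\[w_\ell(r)=q_m(r)^{-\frac14}\exp\Big(i\int_{\la/2}^r\sqrt{q_m}\Big),\]
and let $W_\ell$ be the solution of \eqref{ode} with the same Cauchy data as $w_\ell$ at $\la/2$. Define $A_\ell(r)$ and $B_\ell(r)$ by
\[(W_\ell,W_\ell')=A_\ell(w_\ell,w_\ell')+B_\ell(\bar w_\ell,\bar w_\ell').\]
The pairs $(w_\ell,\bar w_\ell)$ and $(W_\ell,\overline W_\ell)$ both have Wronskian $-2i$. Hence $|A_\ell|^2-|B_\ell|^2=1$, and
\begin{equation}\label{inv}
w_\ell-W_\ell=(\bar A_\ell-1)W_\ell-B_\ell\overline W_\ell.
\end{equation}
Variation of parameters gives $|A_\ell'|+|B_\ell'|\le q_m^{-1/4}|(q_m^{-1/4})''|(|A_\ell|+|B_\ell|)$. By Gronwall's inequality,
\begin{equation}\label{AB}
|A_\ell-1|+|B_\ell|\ls\la(\la^2-r^2)^{-\frac32},\qquad|A_\ell'|+|B_\ell'|\ls\la^2(\la^2-r^2)^{-\frac52}.
\end{equation}
Write $F_\ell=2\operatorname{Re}(c_\ell W_\ell)$. By \eqref{AB} and one integration by parts, $\int_{\la/2}^{3\la/4}F_\ell^2\approx|c_\ell|^2$. So $|c_\ell|\ls1$.

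For $f\in L^2(S^{n-1})$ with spherical harmonic components $f_\ell$, define
\[U_jf=r^{-\frac{n-1}2}\sum_{\ell\ge0}\psi_j(m)W_\ell(r)f_\ell(\theta),\qquad V_jf=r^{-\frac{n-1}2}\sum_{\ell\ge0}\psi_j(m)w_\ell(r)f_\ell(\theta),\]
regarded as functions on $G\cap D_j$. Then $u_j^3=U_jf+\overline{U_j\tilde f}$, where $f=\sum c_\ell Y_\ell$ and $\tilde f=\sum c_\ell\overline Y_\ell$. These sums run over the modes that are low for some $j$, so $f$ and $\tilde f$ are independent of $j$ and have norm $O(1)$. It remains to prove that for all $f$,
\begin{equation}\label{goal}
\sum_j\Gamma_j^{-2}\|U_jf\|_p^2\ls\|f\|_2^2.
\end{equation}

The annulus $D_j^*$ has thickness $\approx\om_jt_j$, and $|W_\ell|^2\ls\om_j^{-1}$ on it. So \eqref{shell} gives $\|U_j\|_{2\to p}\ls\Gamma_j$. The same bound holds if $W_\ell$ is replaced by $a_\ell W_\ell+b_\ell\overline W_\ell$ with bounded constants $a_\ell,b_\ell$. Write each coefficient in \eqref{inv} as its value at the inner radius of $D_j$ plus the integral of its derivative. Minkowski's inequality and \eqref{AB} then give
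\[\|V_j-U_j\|_{2\to p}\ls(\la\om_j^{-3}+\om_jt_j\cdot\la^2\om_j^{-5})\Gamma_j\ls8^{-j}\Gamma_j.\]
Thus it suffices to prove \eqref{goal} for $V_j$. By \eqref{2p}, the hypothesis \eqref{hyp} also holds for the exponent $2$, with constant $Ca(\om_j)^{1-p/2}\Gamma_j^{p/2}$. The same argument applies to that exponent, so
\begin{equation}\label{Vj}
\|V_j\|_{2\to p}\ls\Gamma_j,\qquad\|V_j\|_{2\to2}\ls a(\om_j)^{1-\frac p2}\Gamma_j^{\frac p2}.
\end{equation}

\noindent\textbf{Step 2: Prove almost orthogonality.} Let $1\le k\le j-2$, so that $\psi_j\psi_k=\psi_k$. For $r\theta\in D_j$ and $r'\theta'\in D_k$, the kernel of $V_jV_k^*$ is
\[(rr')^{-\frac{n-1}2}\sum_\ell\frac{\psi_k(m)e^{i\Phi(m)}}{(q_m(r)q_m(r'))^{1/4}}Z_\ell(\theta\cdot\theta'),\qquad\Phi(m)=-\int_r^{r'}\sqrt{q_m(s)}\,ds.\]
Let $L_0=\ep\la\om_k$. For $r\le s\le r'$ we have $q_m=q_0\big(1-m^2/(s^2q_0)\big)$ and $s^2q_0\ge4L_0^2$. So $\Phi$, and the amplitude multiplied by $(\om_j\om_k)^{1/2}$, satisfy the hypotheses of Lemma \ref{disp} with
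\[\vartheta=\int_r^{r'}s^{-2}q_0(s)^{-\frac12}ds\approx\la^{-3}\om_j=\la^{-2}t_j.\]
In particular, $|\Phi'|\ls L_0\vartheta\ls\ep$. It follows that
\[\|V_jV_k^*\|_{1\to\infty}\ls(\om_j\om_k)^{-\frac12}t_j^{-\frac{n-1}2}=2^{-\frac{n-1}4(j-k)}a(\om_j)a(\om_k).\]
We interpolate this with the $L^2\to L^2$ bound from \eqref{Vj}. The factors $a(\om_j)a(\om_k)$ cancel, and we get
\[\|V_jV_k^*\|_{p'\to p}\ls2^{-\frac{n-1}4(1-\frac2p)|j-k|}\,\Gamma_j\Gamma_k.\]
By symmetry and \eqref{Vj}, this holds for all $j,k$. Schur's test gives
\[\Big\|\sum_j\Gamma_j^{-1}V_j^*g_j\Big\|_2^2\ls\sum_j\|g_j\|_{p'}^2,\]
which is dual to \eqref{goal} for $V_j$.
\end{proof}

\subsection{The upper bounds in Theorems \ref{thm1} and \ref{thm2}}
Suppose first that $\kappa=\kappa(K)<1$. Then $e_\la(0)=0$ and $K\subset B(0,\kappa/\la)$, so \eqref{grad} gives $\cN_p(K)\ls\kappa\la^{(n-2)/2}|K|^{1/p}$. This suffices, by \eqref{point} applied to a John box. From now on let $\kappa=1$.

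Let $R$ be a John box of $K_0$. The function $\la^2+4\la^{2/3}-|x|^2$ is concave and comparable to $\om(x)^2$ on $K_0$. For $x\in K_0$ the point $\nu-n^{-3/2}(x-\nu)$ also lies in $K_0$, so concavity gives $\om(x)\ls\om(\nu)$. Proposition \ref{sum2} applied to $n^{3/2}R$, together with \eqref{Lam2}, now gives the upper bound in Theorem \ref{thm1}. This implies the upper bound in \eqref{main} for $p=2$.

Let $p>2$, and let $\Gamma$ be the supremum in \eqref{main}. For $z\in K\setminus D_0$, take a John box $R$ of $K\cap Q_z$. It lies in $K_0$, and $\Lambda_p(n^{3/2}R,\om(z))\approx\Lambda_p(R,\om(\nu))\le\Gamma$. So \eqref{hyp} holds for $G=K$ with $\Gamma_j=C\Gamma$. Proposition \ref{sump}, or \eqref{shell} if $p=\infty$, gives $\|e_\la\|_{L^p(K\setminus D_0)}\ls\Gamma$. On $K\cap D_0$ we use Lemma \ref{bdry}, and apply \eqref{point} to John boxes of the sets $K_0\cap B(x,\om_0^{-1})$.

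For \eqref{mainbox}, we use the box $K=R$ itself in Proposition \ref{sum2}, in \eqref{hyp} and in \eqref{point}.\qed

\section{Proof of the sharpness}
\subsection{Point concentration}
Asymptotics of $P_\la(x,x)$ in separate regions were obtained by Hanin--Zelditch--Zhou \cite{HZZ}. We need a uniform lower bound.

\begin{lemma}\label{diag}
For $|x|\le\la+\la^{-1/3}$ we have $P_\la(x,x)\gs\kappa(\{x\})^2\om(x)^{n-2}$.
\end{lemma}
\begin{proof}
Let $r=|x|$ and $\om=\om(x)$. After a rotation, $P_\la(x,x)=\sum_l\beta_lh_{N-2l}(r)^2$, where $\sum_l\beta_ls^l=(\pi(1-s))^{-(n-1)/2}$ by Mehler's formula at the origin of $\R^{n-1}$. Thus $\beta_l\approx(1+l)^{(n-3)/2}$. We keep only those $k=N-2l$ for which $E=2k+1$ lies in $[\la^2-\om^2/2,\la^2-\om^2/4]$. There are $\approx\om^2$ of them, and $\beta_l\approx\om^{n-3}$ for each. It suffices to show that the average of $h_k(r)^2$ over these $k$ is $\gs\kappa(\{x\})^2/\om$. Let $C_1$ be a large constant.

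Suppose that $\om>C_1\la^{1/3}$ and $r>C_1/\la$. By \eqref{H2},
\[h_k(r)^2\gs\om^{-1}\big(1+(-1)^N\cos2\Theta-O(C_1^{-3})\big).\]
As a function of $l$, $2\Theta$ has derivative $-4\arcsin(r/\sqrt E)$. This is monotone, and its distance from $2\pi\mathbb Z$ is $\gs\min\{r,\om\}/\la$. By the Kusmin--Landau inequality \cite[Theorem 2.1]{GK}, $\sum\cos2\Theta=O(\la/r+\la/\om)=O(\om^2/C_1)$. This proves the claim once $C_1$ is fixed large enough.

If $\om\le C_1\la^{1/3}$, we use \eqref{H3}. Up to $o(1)$, the average of $\la^{1/3}h_k(r)^2$ is a constant times the mean of $\mathrm{Ai}^2$ over an interval of length $\approx1$ in a fixed bounded set. This mean is bounded below.

If $r\le C_1/\la$, the equation $h_k''+Eh_k=y^2h_k$ gives
\[h_k(r)=h_k(0)\big(\cos(r\sqrt E)+o(1)\big)\quad\text{or}\quad h_k(r)=rh_k'(0)\Big(\frac{\sin(r\sqrt E)}{r\sqrt E}+o(1)\Big)\]
for even or odd $k$. In the first case $|h_k(0)|\approx\la^{-1/2}$, and in the second $|h_k'(0)|=\sqrt{2k}\,|h_{k-1}(0)|\approx\la^{1/2}$. The ratio $E/\la^2$ is asymptotically equidistributed in $[\frac12,\frac34]$. By compactness, the mean squares of the two brackets are bounded below, uniformly for $0\le\la r\le C_1$.
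\end{proof}

\begin{lemma}\label{ptlow}
If $z\in K_0$ and $\om=\om(z)$, then $\cN_p(K)\gs\kappa(K)\om^{\frac{n-2}2}|K\cap B(z,\om^{-1})|^{\frac1p}$.
\end{lemma}
\begin{proof}
Let $\kappa=\kappa(K)$. Choose $z'\in K_0$ with $|z'-z|\le2/\la$ and $\kappa(\{z'\})=\kappa$. By Lemma \ref{diag} and \eqref{grad}, the eigenfunction $e_\la=P_\la(\cdot,z')/P_\la(z',z')^{1/2}$ satisfies $|e_\la|\gs\kappa\om^{(n-2)/2}$ on $B(z',c\kappa/\om)$ for some small $c>0$. By convexity,
\[|K\cap B(z',c\kappa/\om)|\gs|K\cap B(z',3\kappa/\om)|\ge|K\cap B(z,\om^{-1})|.\]
If $\kappa<1$, the last step uses $K\subset B(0,\kappa/\la)$.
\end{proof}

\subsection{Construction of beams}
As in \cite{KT,WZ}, we add up many basis functions in phase. Our beams must follow curved trajectories in a prescribed direction. To achieve this, we use coordinates in which all components of the velocity are equal.

\begin{lemma}\label{beam}
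There are constants $\ep,C_2>0$ with the following property. Let $\om>0$, $\om^2=\la^2-|z|^2$ and $C_2/\om\le\delta\le(\om/\la)^{1/2}$. Let $\mathbf e$ be a unit vector and $\gamma(s)=z\cos s+\om\mathbf e\sin s$. Then there is an $e_\la$ such that the mean of $|e_\la|$ is $\gs\om^{-\frac12}\delta^{-\frac{n-1}2}$ on every segment that is parallel to $\mathbf e$, has length at least $\delta$, and lies in a ball $B(\gamma(s),\sqrt n\,\delta)$ with $0\le s\le\ep\delta^2$.
\end{lemma}
\begin{proof}
Take $C_2=\sqrt n/\ep$. The $O$-constants below do not depend on $\ep$. Choose coordinates with $\mathbf e=n^{-1/2}(1,\dots,1)$, and put
\begin{gather*}
E_j=z_j^2+\om^2/n,\qquad W=\ep\om/\delta,\\
J=\{\alpha:|\alpha|=N,\ |2\alpha_j+1-E_j|\le W\text{ for all }j\}.
\end{gather*}
Since $\sum E_j=\la^2$ and $\ep\la^{2/3}\le W\le\ep\om^2$, we have $\#J\approx W^{n-1}$.

Let $x\in B(\gamma(s),\sqrt n\,\delta)$ and $\alpha\in J$. Then $|x-z|\le3\ep\om\delta^2\le3\ep\om^2/\la$. So for $y$ within this distance of $z_j$, both $E_j-y^2$ and $2\alpha_j+1-y^2$ equal $(1+O(\ep))\om^2/n$. Also $\la\om^{-3}\le C_2^{-2}$. Hence \eqref{H2} gives
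\[h_{\alpha_j}(x_j)=c\,\om^{-\frac12}\big(\cos(\phi_{\alpha,j}+S_{\alpha,j})+O(\ep)\big),\qquad S_{\alpha,j}=\int_{z_j}^{x_j}\sqrt{2\alpha_j+1-y^2}\,dy,\]
where $c=c(n)>0$ and the $\phi_{\alpha,j}$ are real constants. Let $u=\sum_{\alpha\in J}e^{-i\sum_j\phi_{\alpha,j}}h_\alpha$. Then
\[u(x)=(c/2)^n\om^{-\frac n2}\sum_{\alpha\in J}\Big(\sum_{\sigma\in\{\pm1\}^n}c_{\alpha,\sigma}e^{i\sum_j\sigma_jS_{\alpha,j}}+O(\ep)\Big),\]
where $|c_{\alpha,\sigma}|=1$, and $c_{\alpha,\sigma}=1$ for $\sigma=(1,\dots,1)$.

Put $S=\sum_j\int_{z_j}^{x_j}(E_j-y^2)^{1/2}dy$. Since $\gamma_j'=(E_j-\gamma_j^2)^{1/2}$, we have
\[\int_{z_j}^{x_j}(E_j-y^2)^{-\frac12}dy=s+O(\delta/\om)\qquad\text{for every }j.\]
By Taylor's formula in the energy,
\[\sum_jS_{\alpha,j}-S=\frac s2\sum_j(2\alpha_j+1-E_j)+O\Big(\frac{W\delta}\om+\frac{W^2\delta^2}{\om^2}\Big)=O(\ep),\]
because the sum on the right vanishes. For $\sigma\ne(1,\dots,1)$, the phase $\sum_j\sigma_jS_{\alpha,j}-S$ has first derivative of size $\approx\om$ and second derivative $O(\la/\om)$ in the direction $\mathbf e$. Integrating by parts, its exponential has mean $O((\om\delta)^{-1}+\la\om^{-3})=O(\ep)$ on the segment.

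So the mean of $ue^{-iS}$ on the segment is $(c/2)^n\om^{-n/2}\#J\,(1+O(\ep))$. Fix $\ep$ small and take $e_\la=(\#J)^{-1/2}u$.
\end{proof}

\subsection{The lower bounds in Theorems \ref{thm1} and \ref{thm2}}
We claim that for every box $R\subset K$ and every $z\in R\cap K_0$,
\begin{equation}\label{lower}
\cN_p(K)\gs\kappa(K)\Lambda_p(R,\om(z)).
\end{equation}
Taking $z=\nu$ gives the lower bounds in Theorem \ref{thm1} and in \eqref{main}. It also gives \eqref{mainbox}, since for $|\nu|\le\la$ every value of $\om(\cdot)$ on $R$ is taken at a point with $|z|\le\la$. To prove \eqref{lower}, let $\om=\om(z)$, let $\delta$ attain the maximum in \eqref{Lam}, and let $C_3=4C_2+2/c_0$.

\noindent\textbf{Case 1: $\delta\le C_3/\om$.} Then $M_p(\delta)\ls M_p(\om^{-1})\ls\om^{\frac{n-2}2}|R\cap B(z,\om^{-1})|^{\frac1p}$, and Lemma \ref{ptlow} applies.

\noindent\textbf{Case 2: $\delta>C_3/\om$.} Then $\om^2=\la^2-|z|^2$, $\om\delta^2\le r_1$ and $\delta^2\le\min\{\tau,\om/\la\}$. Work in the coordinates of $R$. Put $\rho=c_0\om\delta^2\ge2\delta$, and let $R'=R\cap(z+[-\rho,\rho]^n)$. Its half-sides satisfy $r_j'\ge\frac12\min\{r_j,\rho\}$, and in particular $r_1'\ge\rho/2$. Its center $z'$ satisfies $\om'^2:=\la^2-|z'|^2\in[\om^2/2,2\om^2]$. So Lemma \ref{beam} applies at $z'$, with width $\delta'=\delta/2$ and with $\mathbf e$ the first coordinate vector.

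The inequality $\delta^2\le\tau$ implies $|\nu_j|\delta^4\ls r_j+\delta$. Since $|z_j'|\le\min\{|\nu_j|+r_j,\la\}$,
\[|z_j'|\delta^4\ls\min\{r_j+\delta,\om\delta^2\}\ls r_j'+\delta'.\]
We have $|\gamma_j(s)-z_j'|\le|z_j'|s^2$ for $j\ge2$, and $\gamma_1'(s)\approx\om$ when $s/\delta^2$ is small. So there is a small $c>0$ such that
\[|\gamma_j(s)-z_j'|\le\tfrac12(r_j'+\delta')\qquad\text{for all $j$ and }0\le s\le c\delta^2.\]
Among the cubes $\gamma(s)+[-\delta',\delta']^n$ with these $s$, we can choose $\gs\om\delta$ disjoint ones. Each meets $R'$ in a box with side lengths at least $\min\{r_j',\delta'\}$. This box is a union of parallel segments of the kind allowed in Lemma \ref{beam}. By H\"older's inequality,
\[\|e_\la\|_{L^p(R)}\gs\om^{-\frac12}\delta^{-\frac{n-1}2}\Big(\om\delta\cdot\delta\prod_{j\ge2}\min\{r_j,\delta\}\Big)^{\frac1p}=M_p(\delta).\]
This proves \eqref{lower}, and completes the proofs of Theorems \ref{thm1} and \ref{thm2}.\qed

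\subsection{Proof of Theorem \ref{thm3}}
Let $R_\ep$ be a box centered at the point of $\Sigma$ nearest to the origin, with half-sides $\ep^{-1}$ along $\Sigma$ and $\ep$ across $\Sigma$. Choose its axes so that $\nu=(0,\dots,0,d)$. The eigenspace is a finite dimensional space of Schwartz functions, so $(2\ep)^{-(n-k)/p}\cN_p(R_\ep)\to\cN_p(\Sigma)$ as $\ep\to0$. By \eqref{mainbox},
\[\cN_p(\Sigma)\approx\max\Big\{\om^{\frac1p-\frac12}\delta^{\frac{k+1}p-\frac{n-1}2}:\ \om\le\om_\Sigma,\ \ \om^{-2}\le\delta^2\le\min\{\om/\la,2d^{-\frac23}\}\Big\}.\]
For fixed $\delta$ the best choice is $\om=\max\{\delta^{-1},\la\delta^2\}$. The resulting function is a power of $\delta$ on each side of $\la^{-1/3}$. So its maximum is attained at one of
\[\delta^2=\min\{\om_\Sigma/\la,2d^{-\frac23}\}\approx(1+d)^{-\frac23},\qquad\delta=\la^{-\frac13},\qquad\delta=\om_\Sigma^{-1}.\]
These give the three terms in the theorem.\qed

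\section{Further discussions}
We close with some questions that are not settled here.
\begin{enumerate}[(i)]
\item \textbf{Curved submanifolds.} Proposition \ref{sump} applies to any measurable set, but a box need not be an efficient cover of a curved one. Curves in the plane are studied in \cite{OR}. In codimension two, the examples of Wang--Zhang \cite{WZ26} for the Laplacian suggest that smoothness alone will not give a log-free bound.
\item \textbf{Other ranges.} We have not considered $p<2$, or convex sets disjoint from $\{|x|\le\la\}$. For the latter, the exponential decay has to enter the answer.
\item \textbf{Other potentials.} The proof uses separation of variables in every orthonormal frame and in polar coordinates. It would be interesting to know whether an analogue of Theorem \ref{thm2} holds for spectral clusters of the more general operators in \cite{KT}.
\end{enumerate}

\end{document}
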